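# Which shrinkage prior forecasts best in a large VAR? The one with the right kurtosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecast comparisons between sparse and dense priors for vector autoregressions (VARs) have no stable winner. We identify what decides the comparison when the VAR is large and each coefficient is weakly identified. Among priors with the correct means and variances, the expected loss in cumulative log predictive likelihood is, to leading order, the squared error in the prior's kurtosis times an explicit factor common to all priors. In particular, a sparse prior beats the Minnesota prior when the true excess kurtosis of the coefficients exceeds half of the assumed one, and loses when it falls short of that. We also determine when the data can settle the question: with $M$ series and a nonvanishing $R^2$, the number of periods must be large relative to $\sqrt M$. The results allow for lagged dependent variables and for misspecified priors that are not log-concave.

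## 1 Introduction

Large VARs need shrinkage, and there are two schools of thought on how to provide it. Dense priors, such as the Minnesota prior of Litterman (1986), shrink all coefficients smoothly. Sparse priors, such as stochastic search variable selection (SSVS; George et al., 2008) and global-local priors, shrink most coefficients heavily and a few hardly at all.

Giannone et al. (2021) find little support for sparsity in economic data, while Fava and Lopes (2021) show that this verdict changes with the tails of the prior. For VARs, Cross et al. (2020) favor a hierarchical Minnesota prior. Gruber and Kastner (2025) compare a wide range of priors and conclude that the winner varies with the data. This leaves open which feature of the data generating process picks the winner, and by what margin.

Our first contribution answers this question for large VARs with weak individual signals. Let the standardized coefficients have excess kurtosis $\kappa^G$. Let the forecaster's prior have the correct means and variances but excess kurtosis $\kappa^F$. We prove that the expected sum of one-step-ahead log predictive likelihoods falls short of its best attainable value by

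$$
\frac{(\kappa^G-\kappa^F)^2+o(1)}{48}\;E\sum_{i=1}^M\sum_{j,k}(H_i)_{jk}^4 .\tag{1}
$$

Here $H_i$ is the reduction from prior to posterior covariance in equation $i$ under the Minnesota prior. The share of exact zeros, a pole at the origin and the tails matter at this order only through the kurtosis.

Second, we find the sample size at which sparse and dense VARs become distinguishable. When the coefficients have variance of order $1/M$, the threshold is $T\asymp\sqrt M$.

Third, we prove the underlying results for regressions with given regressors. For a correctly specified prior, we obtain a finite-sample expansion that holds for every design matrix, with constants free of the dimensions.

The closest earlier work treats exogenous regressors.

- Shen and Xiu (2026) compare ridge and lasso under weak signals.
- Fan et al. (2026) estimate the moments of a coefficient distribution with Hermite statistics and find the sample size needed to estimate the whole distribution. Sums of entrywise powers of the Gram matrix appear in their estimator. Kurtosis is used as a measure of sparsity by O'Connor et al. (2019).
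- For independent Gaussian regressors in proportional dimensions, exact limits are known under a correct prior (Reeves and Pfister, 2019) and under a misspecified Gaussian prior (Barbier et al., 2021).

These results do not give the forecast loss of a misspecified sparse prior, or allow the regressors to be generated by the coefficients.

On the technical side, the constant $1/48$ is that of the entropic central limit theorem in fixed dimension (Bobkov et al., 2013). Bounds in growing dimension are given by Reeves (2017), Bonis (2020), Fathi (2021) and De and Kunisky (2026). From the last three we borrow the idea of using higher-order Stein identities.

Section 2 sets up the model. Section 3 treats given regressors, Section 4 states the result for VARs, and Section 5 concludes. The proofs are in the appendices.

## 2 Econometric framework

Let $y_t\in\mathbb R^M$, $x_t=(y_{t-1}',\dots,y_{t-p}')'$ and $K=Mp$. For $t=1,\dots,T$,

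$$
U'y_t=Bx_t+D_t^{1/2}\varepsilon_t,\qquad B_{ij}=b_{ij}+\sigma_{ij}\beta_{ij},\tag{2}
$$

where the $\varepsilon_t$ are independent $N(0,I)$ and $D_t$ is diagonal. This is the structural form used by Cross et al. (2020). For $U=I$ it is the reduced form with uncorrelated errors.

We treat $U$, $D_t$, the means $b_{ij}$ and the scales $\sigma_{ij}$ as known. The scales may differ across lags, equations and groups, as in Minnesota and semi-global priors.

### 2.1 Priors

A *shape* is a product law for the standardized coefficients $\beta_{ij}$ whose marginals are symmetric with variance one. The true shape is $G$ and the forecaster uses $F$. Their excess kurtoses $E\beta_{ij}^4-3$ are collected in $\kappa^G$ and $\kappa^F$, and we put $d=\kappa^G-\kappa^F$. The Gaussian shape, indexed by $0$, gives the Minnesota prior.

Given their global scales, the usual shrinkage priors have $\beta=\sqrt\lambda Z$ with $Z\sim N(0,1)$. If $E\lambda=1$, then $\kappa=3\operatorname{Var}\lambda$.

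| Prior | $\lambda$, up to normalization | $\kappa$ |
|---|---|---|
| Minnesota | constant | $0$ |
| Spike-and-slab | Bernoulli$(q)$ | $3(1-q)/q$ |
| Normal-gamma (NG) | gamma$(a)$ | $3/a$ |
| R2D2 | exponential $\times$ gamma$(a)$ | $3+6/a$ |
| Dirichlet-Laplace (DL) | exponential $\times$ gamma$(a)^2$ | $\frac{6(a+2)(a+3)}{a(a+1)}-3$ |

### 2.2 Forecast loss

Let $P_F$ be the marginal law of the sample under shape $F$. One-step-ahead log predictive likelihoods add up to the log marginal likelihood. The expected shortfall of $F$ relative to $G$ is therefore the Kullback–Leibler divergence $\mathrm{KL}(P_G\|P_F)$. No forecasting method has a higher expected score than the one based on $G$.

For a positive semidefinite matrix $H$, write

$$
S(d,H)=\sum_{j,k}d_jd_kH_{jk}^4\ge0,\qquad S(H)=\sum_{j,k}H_{jk}^4,\qquad \|u\|_H^2=u'Hu .
$$

We denote by $\mathrm{He}_k(x;v)$ the monic Hermite polynomials for $N(0,v)$, so that $\mathrm{He}_3(x;v)=x^3-3vx$. The positive constants $c,C$ may change from line to line.

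## 3 Forecast loss with given regressors

Consider $y=X\beta+\varepsilon$, with $\varepsilon\sim N(0,I)$ and a deterministic matrix $X$ with $n$ columns. Define

$$
\Lambda=X'X,\quad H=\Lambda(I+\Lambda)^{-1},\quad m=(I+\Lambda)^{-1}X'y,\quad \chi(d)_j=\tfrac16d_j\mathrm{He}_3(m_j;H_{jj}).
$$

Under the Gaussian shape, the posterior is $N(m,I-H)$.

### 3.1 The value of knowing the shape

**Theorem 3.1 (Arbitrary design).** *Suppose $E_G\beta_j^{12}\le\mu$ for all $j$. Let $S=S(\kappa^G,H)$ and $R=\sum_j\Lambda_{jj}^5$, where the sum runs over the non-Gaussian coefficients. With $C$ depending only on $\mu$,*

*a)* $\ \big|\mathrm{KL}(P_G\|P_0)-S/48\big|\le CR^{1/4}(S+R)^{3/4}$,

*b)* $\ E_G\big\|E_G[\beta\mid y]-m-(I-H)\chi(\kappa^G)\big\|^2\le CR^{1/2}(S+R)^{1/2}$.

Suppose the non-Gaussian coefficients satisfy $\kappa_j^G\ge c$ and $\Lambda_{jj}\le CH_{jj}\le C\delta$. Then $R\le C\delta S$, and the relative error in a) is $O(\delta^{1/4})$. No bound on $\|\Lambda\|$ is needed, so strong common factors are allowed. Gaussian coefficients may be strongly identified.

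### 3.2 The price of a wrong shape

**Theorem 3.2 (Misspecified prior).** *Consider a sequence of regressions with $\|\Lambda\|\le C$ and $\max_j\Lambda_{jj}\le\delta\to0$. Suppose that $\|\Lambda_{AA}\|\to0$ for every sequence of index sets with $|A|/n\to0$. Let the marginals of $G$ have uniformly bounded moments of every order, and let those of $F$ be uniformly sub-Gaussian. With $S_*=S(H)+n\delta^4$,*

*a)* $\ \mathrm{KL}(P_G\|P_F)=S(d,H)/48+o(S_*)$,

*b)* $\ E_G\big\|E_F[\beta\mid y]-m-(I-H)\chi(\kappa^F)\big\|^2=o(S_*)$.

The divergence may tend to infinity, so the theorem goes beyond contiguous alternatives. By b), the posterior mean is the Minnesota estimate plus a cubic correction. The size of that correction is set by the kurtosis of the prior, whatever the truth.

## 4 Ranking priors in large VARs

Let $\sigma_i$ and $d_i$ be the $i$th rows of $\sigma$ and $d$, and put

$$
\xi_{it}=\frac{\operatorname{diag}(\sigma_i)x_t}{\sqrt{D_{t,ii}}},\qquad \Lambda_i=\sum_{t=1}^T\xi_{it}\xi_{it}',\qquad H_i=\Lambda_i(I+\Lambda_i)^{-1}.
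$$

Let $M\to\infty$ with $p$ fixed. An event is *overwhelming* if its probability is $1-O(M^{-l})$ for every $l$. We assume the following.

**A1 (Weak signals).** $cv\le\sigma_{ij}^2\le Cv$, where $M^{-C}\le v\le C/M$ and $Tv\to0$.

**A2 (Errors).** The singular values of $U$ and $D_t$ lie in $[c,C]$, and $\|b\|\le C$. The presample $x_1$ is centered Gaussian, independent of coefficients and shocks, with covariance eigenvalues in $[c,C]$.

**A3 (Shapes).** The marginals of $G$ have uniformly bounded moments of every order. Each marginal of $F$ is the law of $\sqrt\lambda Z$, with $E\lambda=1$ and $0\le\lambda\le C$.

**A4 (Stability).** There is $\rho<1$ such that, with overwhelming probability under $G$, $\|\mathcal A^h\|\le C\rho^h$ for all $h\ge0$. Here $\mathcal A$ ranges over the companion matrices of (2) and of the $M$ models obtained by setting one row of $B$ to zero.

A1 covers $T\ll M$ with a nonvanishing $R^2$, and also $T\gg M$ with tight priors. For A4, suppose the lag-$l$ block has mean $b^{(l)}$ and variances at most $g_l^2/M$. It then suffices that $\|U^{-1}\|\sum_l(\|b^{(l)}\|+2g_l)\le1-c$. This follows by truncating the entries and applying the norm bound of Bandeira and van Handel (2016).

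**Theorem 4.1 (Ranking of priors).** *Assume A1–A4 and let $W=v^4(M^2T^4+M^3T^2)$.*

*a) **Forecast loss.***

$$
\mathrm{KL}(P_G\|P_F)=\frac1{48}\sum_{i=1}^ME_GS(d_i,H_i)+o(W),\qquad \sum_{i=1}^ME_GS(H_i)\asymp W .
$$

*b) **Distinguishability.** Suppose that all $d_{ij}\ge c$, or that all $d_{ij}\le-c$. The total variation distance between $P_G$ and $P_F$ tends to $0$ if $W\to0$ and to $1$ if $W\to\infty$.*

*c) **Closed form.** Let $p=1$, $U=D_t=I$, $b=0$, $\sigma_{ij}^2=g^2/M$ with fixed $0<g<1$, and $x_1\sim N(0,I/(1-g^2))$. If $T\to\infty$, then*

$$
\sum_{i=1}^ME_GS(H_i)=(1+o(1))\,g^8\Big(\frac{T^4}{M^2}+\frac{3T^2}{M}\Big).
$$

To draw out the consequences, let all coefficients share one marginal under $G$ and one under $F$. Part a) is then formula (1), and of two priors the one with the closer kurtosis wins. The expected gain of $F$ over the Minnesota prior is

$$
\frac{\kappa^F(2\kappa^G-\kappa^F)+o(1)}{48}\sum_iE_GS(H_i).
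$$

For $\kappa^F>0$, this changes sign at $\kappa^G=\kappa^F/2$. If truth and prior are both spike-and-slab, the sparse prior wins when the true odds of a zero exceed half of the assumed odds.

Forecast success does not reveal whether there are zeros. If $\beta$ equals $0$ with probability $2/3$ and $\pm\sqrt3$ otherwise, then $\kappa^G=0$. The Minnesota prior then beats every spike-and-slab prior with $q<1$, although most coefficients vanish. If $\beta$ is Laplace, no coefficient vanishes, yet the best spike-and-slab prior has $q=1/2$. This gives a precise sense to the sensitivity reported by Fava and Lopes (2021).

For $v\asymp1/M$, part b) places the threshold at $T\asymp\sqrt M$. When $\sqrt M\ll T\ll M$, the Bayes factor is decisive, while the gain per series and period is only of order $(T/M)^3$. In c), $g^2$ is the limiting $R^2$ of each equation, so the gain grows with the fourth power of $R^2$.

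## 5 Conclusion

In large VARs with weak individual signals, the comparison of sparse and dense priors reduces to a comparison of kurtoses, with an explicit margin.

The result has three limits. It conditions on the global scales and the error covariances. It excludes strongly identified non-Gaussian coefficients and vanishing inclusion probabilities. Finally, a *misspecified* prior must have bounded local variances. That includes spike-and-slab, SSVS, and any global-local prior whose local scales are truncated at a fixed level. Untruncated NG, DL and R2D2 laws are covered as data generating processes, and hence as correct priors. Their misspecified case, and the untruncated horseshoe, remain open.

## A Proof of Theorem 3.1

**Tools.** We write $\|\cdot\|_l$ for $L^l$ norms and $\circ$ for the entrywise product. For a Gaussian law $\gamma$ with covariance $\Sigma$, we use the following standard inequalities.

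- Log-Sobolev: $\mathrm{KL}(\mu\|\gamma)\le\frac12E_\mu\|\nabla\log(d\mu/d\gamma)\|_\Sigma^2$.
- Transportation (Talagrand, 1996): $W_2^2(\mu,\gamma)\le2\|\Sigma\|\mathrm{KL}(\mu\|\gamma)$, where $W_2$ is the Wasserstein distance.
- Poincaré: $E_\gamma|f-E_\gamma f|^l\le CE_\gamma\|\nabla f\|_\Sigma^l$ for $l=1,2$.
- For a polynomial $N$ of degree at most four, $\|N\|_4\le C\|N\|_2$. If $\|N\|_2>0$, then $\gamma(|N|\le a\|N\|_2)\le Ca^{1/4}$ (Carbery and Wright, 2001).

We also use the entropy inequality $E_\mu f\le\mathrm{KL}(\mu\|\nu)+\log E_\nu e^f$. For positive semidefinite matrices, $A\circ B$ is monotone in each argument, and $\|A\circ B\|\le\max_jA_{jj}\|B\|$ (Schur).

**Two identities.** Let $\Omega=I+XX'$, let $p_F$ be the density of $y$, and put

$$
f_F=p_F/p_0,\qquad u_F=E_F[\beta-X'\varepsilon\mid y].
$$

From $\nabla\log p_F=-E_F[\varepsilon\mid y]$ and $H=X'\Omega^{-1}X$ we get

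$$
\nabla\log f_F=\Omega^{-1}Xu_F,\qquad E_F[\beta\mid y]=m+(I-H)u_F.\tag{A.1}
$$

For $0<t\le1$ and an independent $Z\sim N(0,I)$, consider $\sqrt t\,y+\sqrt{1-t}\,\Omega^{1/2}Z$. After whitening its noise, this is a regression with

$$
\Lambda_t=tX'(I+(1-t)XX')^{-1}X\preceq t\Lambda,\qquad H_t=tH.
$$

Call it regression $t$. De Bruijn's identity for relative entropy (Verdú, 2010) and (A.1) give

$$
\mathrm{KL}(P_G\|P_F)=\int_0^1E_G\|u_G-u_F\|_{H_t}^2\,\frac{dt}{2t},\tag{A.2}
$$

with the integrand computed in regression $t$. Note that $u_0=0$.

**Proposition A.1.** *Let $\beta$ be symmetric with variance one, excess kurtosis $\kappa$ and $E\beta^{12}\le\mu$. Let $Z\sim N(0,1)$ be independent of $\beta$, and let $s>0$. Then $g=\beta-sZ-\kappa s^3\mathrm{He}_3(Z;1)/6$ satisfies $\|E[g\mid s\beta+Z]\|_2\le Cs^5$.*

*Proof.* For $s\ge1$, use Jensen's inequality. For $s<1$, the part of $g$ on $\{|\beta|>1/s\}$ has norm at most $Cs^5$, by the moment bound.

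Let $p$ be the density of $s\beta+Z$, let $\varphi$ be that of $Z$, and put $\nu_l=E[\beta^l;|\beta|\le1/s]$. Expanding $\varphi(x-s\beta)$ shows that the rest of $g$ has conditional mean $(\varphi(x)/p(x))\sum_lc_l\mathrm{He}_l(x;1)$, where

$$
c_l=s^l\Big(\frac{\nu_{l+1}}{l!}-\frac{\nu_{l-1}}{(l-1)!}-\frac{\kappa\,\nu_{l-3}}{6(l-3)!}\Big)
$$

and terms with a negative index are dropped. The even coefficients vanish. Both $c_1$ and $c_3$ would vanish with untruncated moments, so they are $O(s^{11})$. For $l\ge5$, the bound $s|\beta|\le1$ gives $|c_l|\le Cs^5l^3/l!$.

By symmetry and Jensen's inequality, $p\ge e^{-s^2/2}\varphi\ge\varphi/2$. The squared norm is thus at most $2\sum_ll!\,c_l^2\le Cs^{10}$. ∎

For the rest of this appendix, expectations are under $G$ and $u=u_G$. Let $X_j$ be the $j$th column of $X$, and put $s_j=\|X_j\|$, $\partial_j=X_j'\nabla$ and

$$
\pi_{kj}=(-\partial_j)^kp_G/p_G=E[\mathrm{He}_k(X_j'\varepsilon;s_j^2)\mid y].
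$$

Then $\partial_jm_k=H_{jk}$, $\pi_{1j}=m_j-(Hu)_j$ and $\partial_j\pi_{kj}=\pi_{1j}\pi_{kj}-\pi_{k+1,j}$. The inequalities of Jensen and Rosenthal give $\|\pi_{kj}\|_l\le C_{k,l}s_j^k$ and $\|m_j\|_{12}\le Cs_j$. These bounds justify the integrations by parts

$$
E[\partial_j^kg]=E[\pi_{kj}g],\qquad E[(m_j-\partial_j)g]=E[(Hu)_jg]\tag{A.3}
$$

for the polynomials $g$ in $m$ and $\pi$ that appear below.

**Proposition A.2.** $\|\mathrm{He}_3(m_j;H_{jj})-\pi_{3j}\|_2^2\le Cs_j^5\|(Hu)_j\|_2$.

*Proof.* Let $\mathcal Pg=\partial_j^2g+m_j\partial_jg+(m_j^2-H_{jj})g$. Direct expansion gives

$$
\mathrm{He}_3(m_j;H_{jj})\,g-\partial_j^3g=(m_j-\partial_j)\mathcal Pg .
$$

Take $g=\mathrm{He}_3(m_j;H_{jj})-\pi_{3j}$. By (A.3), $\|g\|_2^2=E[(Hu)_j\mathcal Pg]$. Give $m_j$, $H_{jj}$ and $\pi_{kj}$ the weights $1$, $2$ and $k$. Then $\mathcal Pg$ is a homogeneous polynomial of weight five, so Hölder's inequality gives $\|\mathcal Pg\|_2\le Cs_j^5$. ∎

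**Proof of Theorem 3.1.** Condition on $y$ and on all coefficients except $\beta_j$. Proposition A.1 and Jensen's inequality give $\|u_j-\kappa_j^G\pi_{3j}/6\|_2\le Cs_j^5$. If $\beta_j$ is Gaussian, the same conditioning gives $u_j=0$.

Put $\Phi=E\|u\|_H^2$ and $\chi=\chi(\kappa^G)$. Proposition A.2, Cauchy–Schwarz and $H^2\preceq H$ yield

$$
E\|u-\chi\|^2\le C\big(R+\sqrt{R\Phi}\big).
$$

The variable $m_j$ is $\sum_kH_{jk}\beta_k$ plus an independent Gaussian, and it has variance $H_{jj}$. Hence $E\,\mathrm{He}_4(m_j;H_{jj})$ is its fourth cumulant, $\sum_k\kappa_k^GH_{jk}^4$. By (A.3), $E[\chi'Hu]=S/6$. Therefore

$$
|\Phi-S/6|\le C\sqrt\Phi\,\big(R+\sqrt{R\Phi}\big)^{1/2}.
$$

Since $\Phi$ is finite, Young's inequality gives

$$
\Phi\le C(S+R),\qquad E\|u-\chi\|^2\le C\sqrt{R(S+R)},\tag{A.4}
$$

and so $|\Phi-S/6|\le CR^{1/4}(S+R)^{3/4}$.

Part b) follows from (A.1) and (A.4). In regression $t$, $S$ becomes $t^4S$ and $R$ becomes at most $t^5R$. Integrating the bound on $|\Phi-S/6|$ in (A.2) proves a). ∎

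## B Proof of Theorem 3.2

The argument above needs the posterior to be that of the true model. Under misspecification, we instead couple the posterior residuals with Gaussian noise. The cost of this coupling is the divergence we wish to compute, and we show that only a vanishing fraction of it enters the error.

Split $\varepsilon=r+\tilde r$ into independent $N(0,I/2)$ vectors. Put $a=2X'r$, $\tau_j=2\Lambda_{jj}$ and $\eta=\delta^{0.45}$. Then $u_F=E_F[\beta-a\mid y]$. Let

$$
\psi_j(x)=\kappa_j^F\mathrm{He}_3(\bar x;\tau_j)/6,
$$

where $\bar x$ is $x$ clipped to $[-2\eta,2\eta]$. Then $|\psi_j|\le C\eta^3$, and $\psi_j$ is $C\eta^2$-Lipschitz. We write $\psi(a)=(\psi_j(a_j))_j$.

Call a law $Q$ of $y$ *admissible* if $E_Q\|X'y\|^{2l}\le C_l(n\delta)^l$ for all $l$. Extend $Q$ by drawing $(\beta,r,\tilde r)$ from the $F$-posterior given $y$. The extended law has relative entropy $k=\mathrm{KL}(Q\|P_F)$ with respect to the $F$-prior law of $(\beta,r,\tilde r)$.

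**Proposition B.1.** *Under the assumptions of Theorem 3.2, every admissible $Q$ satisfies*

*i)* $E_Q\|a\|^{2l}\le C_l(n\delta)^l$ *for all* $l$,

*ii)* $E_Q\|u_F-E_F[\psi(a)\mid y]\|^2=o(k+n\delta^4)$,

*iii)* $E_Q\|u_F\|_H^2\le C(k+S_*)$.

*Proof.* i) Relative to $F$, the posterior of $\beta$ has density proportional to $\exp(y'X\beta-\|X\beta\|^2/2)$. By Jensen's inequality, the normalizing constant is at least $e^{-n\delta/2}$. Sub-Gaussianity therefore gives

$$
E_F[e^{\|X\beta\|^2/2}\mid y]\le\exp(n\delta/2+C\|X'y\|^2).
$$

As $\|\Lambda\beta\|^2\le\min(C,n\delta)\|X\beta\|^2$, the vector $\Lambda\beta$ satisfies the claimed bounds. So does $a=X'y-\Lambda\beta+X'(r-\tilde r)$, because $r-\tilde r$ is standard normal under $Q$.

ii) We first bound the large coordinates of $a$. By the transportation inequality, there is a coupling with $r^\circ\sim N(0,I/2)$ such that $E\|r-r^\circ\|^2\le k$. Put $a^\circ=2X'r^\circ$ and $A=\{j:|a_j|>\eta/2\}$. Then

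$$
\|a_A\|^2\le4\|(a-a^\circ)_A\|^2+4\sum_j(a_j^\circ)^2\,1\{|a_j^\circ|>\eta/4\}.
$$

The last sum has mean $O(n\delta^5)$. If $\|a\|^2\le n\delta^{0.95}$, then $|A|\le4n\delta^{0.05}$, and so

$$
\|(a-a^\circ)_A\|^2\le4\|\Lambda_{AA}\|\,\|r-r^\circ\|^2=o(1)\|r-r^\circ\|^2 .
$$

By i), the complementary event has probability $O(\delta^l)$ for every $l$, and it contributes $O(n\delta^5)$. Thus $E_Q\|a_A\|^2=o(k+n\delta^4)$.

Next put $\zeta_j=a_j+\tau_j\beta_j$. The entropy inequality and sub-Gaussianity give

$$
E_Q\sum_j\beta_j^2\,1\{\tau_j|\beta_j|>\eta/2\}\le Ck+O(n\delta^5).
$$

If $|\zeta_j|>\eta$, the larger of $|a_j|$ and $\tau_j|\beta_j|$ is at least $|\zeta_j|/2>\eta/2$. Since $\tau_j\le2\delta$, it follows that

$$
E_Q\sum_j\zeta_j^2\,1\{|\zeta_j|>\eta\}=o(k+n\delta^4).\tag{B.1}
$$

Now condition on $y$, $\tilde r$ and all coefficients except $\beta_j$, and drop the index $j$. Then $\zeta$ is known, and $\beta$ has law proportional to $e^{\zeta x-\tau x^2/2}F(dx)$. Write $\langle\cdot\rangle$ for the mean under this law and $L(\zeta)$ for its normalizing constant. We claim that

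$$
|\langle\beta-a-\psi(a)\rangle|\le C\eta^5+C|\zeta|\,1\{|\zeta|>\eta\}.\tag{B.2}
$$

The function $\log(L(\zeta)/L(0))$ is convex and lies between $0$ and $C\zeta^2$. Its derivative $\langle\beta\rangle$ is therefore at most $C|\zeta|$ in absolute value. This proves (B.2) for $|\zeta|>\eta$.

For $|\zeta|\le\eta$, expand $L(\zeta)=\sum_lE_F[\beta^l]\,\mathrm{He}_l(\zeta;\tau)/l!$. The $l$th term is at most $(C\eta)^l$ in absolute value. Comparison with the Gaussian counterpart $L_0$ gives

$$
L-L_0=O(\eta^4),\qquad L'-L_0'=\kappa^F\mathrm{He}_3(\zeta;\tau)/6+O(\eta^5).
$$

We have $L_0=1+O(\eta^2)$ and $L_0'/L_0=\zeta/(1+\tau)$. Hence

$$
\langle\beta-a\rangle=(1+\tau)L'/L-\zeta=\kappa^F\mathrm{He}_3(\zeta;\tau)/6+O(\eta^5).
$$

Since $\langle\beta\rangle=O(\eta)$, we also have $\langle\mathrm{He}_3(\zeta-\tau\beta;\tau)\rangle=\mathrm{He}_3(\zeta;\tau)+O(\eta^5)$. Clipping acts only when $\tau|\beta|>\eta$, which changes this mean by $O(\delta^5)$. This proves (B.2).

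Jensen's inequality, (B.1) and $\eta^{10}=\delta^{4.5}$ now give ii).

iii) The Lipschitz bound gives $E\|\psi(a)-\psi(a^\circ)\|^2\le C\eta^4k$. Removing the clipping from $\psi(a^\circ)$ changes it by $O(n\delta^5)$ in mean square. Without clipping, the mean of its squared $H$-norm is

$$
\tfrac16\sum_{j,l}\kappa_j^F\kappa_l^FH_{jl}(2\Lambda_{jl})^3\le CS(H),
$$

because $\Lambda\preceq CH$. Combine this with ii). ∎

**Proof of Theorem 3.2.** Take $Q=P_G$. It is admissible by the inequalities of Rosenthal and Minkowski. By convexity, $k=\mathrm{KL}(P_G\|P_F)\le\operatorname{tr}\Lambda$ is finite.

The vector $\tilde y=\sqrt2(y-r)$ is the response of a regression with design $\sqrt2X$, for which $\tilde H\preceq2H$. By i), the law of $\tilde y$ under the extended $Q$ is admissible. Its relative entropy with respect to the $F$-marginal of that regression is at most $k$. So (A.1) and iii), applied to that regression, give

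$$
E_Q\|\nabla\log\tilde f_F(\tilde y)\|^2\le C(k+S_*).
$$

Under the Gaussian shape, $r$ given $y$ is $N(\Omega^{-1}y/2,\ I/2-\Omega^{-1}/4)$. Relative to this law, the $F$-posterior of $r$ has density proportional to $\tilde f_F(\sqrt2(y-r))$. Apply the log-Sobolev and transportation inequalities conditionally on $y$. They provide $r^*$, with this Gaussian conditional law, such that $E\|r-r^*\|^2\le C(k+S_*)$.

Put $a^*=2X'r^*$. Given $y$, $a_j^*$ is $N(m_j,\tau_j-H_{jj})$, so

$$
E[\mathrm{He}_3(a_j^*;\tau_j)\mid y]=\mathrm{He}_3(m_j;H_{jj}).
$$

Since $\|a_j^*\|_l\le C_l\sqrt\delta$ for all $l$, clipping again costs $O(n\delta^5)$. The Lipschitz bound on $\psi$ and ii) now give

$$
E_G\|u_F-\chi(\kappa^F)\|^2=o(k+S_*).\tag{B.3}
$$

By (A.4), also $E_G\|u_G-\chi(\kappa^G)\|^2=o(S_*)$.

It remains to find the norm of $\chi(d)$. Let $\tilde\chi_j=d_j\pi_{3j}/6$. By (A.3), $E_G[\chi(d)'H\tilde\chi]=S(d,H)/6$. By Proposition A.2 and (A.4), $E_G\|\chi(d)-\tilde\chi\|^2=o(S_*)$.

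All these estimates hold uniformly over the regressions $t\in(0,1]$, because $\Lambda_t\preceq\Lambda$ and their divergences are at most $k$. As $H_t\preceq tI$, we obtain

$$
\big(E_G\|u_G-u_F\|_{H_t}^2\big)^{1/2}=t^2\sqrt{S(d,H)/6}+\sqrt t\;o\big(\sqrt{k+S_*}\big).
$$

By (A.2), $k=S(d,H)/48+o(k+S_*)$. Thus $k=O(S_*)$, which proves a). Part b) follows from (B.3) and (A.1). ∎

## C Proof of Theorem 4.1

Put $\tilde T=T+\log^2M$, $\delta=\tilde Tv$ and $w=W/M$. By A1, $T\le M^C$, $w\ge M^{-C}$ and

$$
\delta\to0,\qquad K\delta^4\le Cw,\qquad \delta^3v(\tilde T+M)=o(w).\tag{C.1}
$$

### C.1 One equation at a time

Fix $i$, and write $\xi_t=\xi_{it}$ and $z_t=(U'y_t)_i$. Equation $i$ reads

$$
Y_t=\xi_t'\beta_i+\varepsilon_{ti},\qquad Y_t=(z_t-b_i'x_t)/\sqrt{D_{t,ii}} .
$$

Likelihood and priors factorize over equations. Hence $dP_G/dP_F=\prod_i\ell_i$, where $\ell_i$ is the ratio $p_G/p_F$ of the marginal likelihoods of equation $i$.

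Let $\mathcal S$ consist of $x_1$ and the coefficients and shocks of all other equations. It is independent of the coefficients and shocks of equation $i$. Solving the other equations with $z$ as an input gives

$$
\xi_t=\xi_t^0+e_t,\qquad e_t=D_{t,ii}^{-1/2}\sum_{h=0}^{t-2}\gamma_hz_{t-1-h},
$$

where $\xi_t^0$ and $\gamma_h$ are functions of $\mathcal S$. Let $X^0$ have rows $\xi_t^{0\prime}$, and put $\Lambda^0=X^{0\prime}X^0$. Call $\mathcal S$ *good* if, for all $h$ and all nonempty $A$,

$$
\|\gamma_h\|\le C\sqrt v\rho^h,\qquad \operatorname{tr}\Lambda^0\ge cvMT,\qquad \|\Lambda^0_{AA}\|\le Cv\Big(\tilde T+|A|\log\frac{eK}{|A|}\Big).\tag{C.2}
$$

This event is overwhelming. The first bound follows from A4. Given coefficients that satisfy A4, the entries of $X^0$ form a centered Gaussian vector whose covariance is at most $CvI$ and has trace at least $cvMT$. Gaussian concentration gives the second bound. The third follows from a union bound over $A$ and over $1/4$-nets of the unit spheres of $\mathbb R^T$ and $\mathbb R^A$.

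Likewise, $\sum_tz_t^2\le C\tilde T$ with overwhelming probability. Define a *stopped equation* by setting $e_t=0$ once $\sum_{s<t}z_s^2$ exceeds this bound. For good $\mathcal S$, Cauchy–Schwarz shows that the stopped equation always satisfies

$$
\sum_te_te_t'\preceq J:=C\tilde T\sum_h\rho^{-h}\gamma_h\gamma_h',\qquad \operatorname{tr}J\le C\delta .\tag{C.3}
$$

Restricting to good $\mathcal S$ and stopping change $E_G\log\ell_i$ by $O(M^{-l})$ for every $l$. By Cauchy–Schwarz, it suffices to check that $\|\log\ell_i\|_2\le M^C$ in both versions.

Let $p_\beta$ be the likelihood at the true $\beta_i$. By Markov's inequality, each of $-\log\ell_i$ and $\log(p_G/p_\beta)$ exceeds $x$ with probability at most $e^{-x}$. By A3, each marginal of $F$ dominates $c\,N(0,1/2)$. A Gaussian integral then gives

$$
\log(p_\beta/p_F)\le CK+\|\beta_i\|^2+K\log(1+\operatorname{tr}\Lambda_i).
$$

Finally, $\operatorname{tr}\Lambda_i\le M^C(C+C\|B\|)^{2T}(1+\|x_1\|^2+\sum_t\|\varepsilon_t\|^2)$. This proves the $L^2$ bound. Exceptional events are also negligible for $S(H_i)$, which is at most $K$.

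### C.2 Comparison with given regressors

Fix a good $\mathcal S$. Let $\Lambda$, $H$, $m$, $f_G$ and $f_F$ refer to the stopped equation, and let $k$ be its divergence between the shapes $G$ and $F$. For $0<\theta<1$, define the deterministic matrices

$$
\bar\Lambda=(1+\theta)\Lambda^0+2J/\theta,\qquad \underline\Lambda=\Lambda^0/(1+\theta).
$$

Let $\bar H$ and $\underline H$ correspond to them, and put $\bar S=S(\bar H)$. By (C.2) and (C.3), both satisfy the assumptions of Theorem 3.2 with $C\delta/\theta$ in place of $\delta$. That theorem holds along arbitrary sequences, so its errors are uniform in $i$ and in good $\mathcal S$. We let $\theta\to0$ so slowly that the terms below which are $o(1)$ for fixed $\theta$ remain so.

Since $\bar H\succeq c\Lambda^0$ and $\Lambda^0$ has rank at most $T$,

$$
\bar S\ge c\sum_{j,l}(\Lambda^0_{jl})^4\ge c\,(\operatorname{tr}\Lambda^0)^4\max\{K^{-3},(TK)^{-2}\}\ge cw.\tag{C.4}
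$$

By (C.1), the errors in Theorem 3.2 are therefore $o(\bar S)$.

**Proposition C.1.** *There is a deterministic $\Xi$ with $0\preceq\bar H-H\preceq\Xi$ and $0\preceq\bar H-\underline H\preceq\Xi$, such that $d'(\Xi\circ\bar H^{\circ3})d=o(\bar S)$ for every $d$ with bounded entries. Consequently, $S(d,H)$ and $S(d,\underline H)$ both equal $S(d,\bar H)+o(\bar S)$.*

*Proof.* By (C.3), $\Delta=\bar\Lambda-\Lambda$ satisfies $0\preceq\Delta\preceq2\theta\Lambda^0+3J/\theta$. The resolvent identity gives

$$
\bar H-H=(I-\bar H)\big(\Delta+\Delta(I+\Lambda)^{-1}\Delta\big)(I-\bar H).
$$

Eventually $\|\Delta\|\le1$, so this is at most $\Xi=4\theta\bar H+\Gamma$, where $\Gamma=6(I-\bar H)J(I-\bar H)/\theta$. The same argument applies to $\underline\Lambda$. By Schur's bound, (C.1) and (C.4),

$$
d'(\Xi\circ\bar H^{\circ3})d\le C\theta\bar S+C\operatorname{tr}\Gamma\,\|\bar H^{\circ3}\|\le C\theta\bar S+C\theta^{-4}\delta^3v(\tilde T+M)=o(\bar S).
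$$

The last claim follows from $0\preceq\bar H^{\circ4}-H^{\circ4}\preceq4\,\Xi\circ\bar H^{\circ3}$ and its analogue for $\underline H$. ∎

Now append to the data the observation $(\bar\Lambda-\Lambda)^{1/2}\beta_i+Z$, with an independent $Z\sim N(0,I)$. Relative to $\beta_i=0$, the completed data have likelihood $\exp(\beta_i'\bar z-\beta_i'\bar\Lambda\beta_i/2)$ for a statistic $\bar z$. This integrates to one for every $\beta_i$, which forces $\bar z\mid\beta_i\sim N(\bar\Lambda\beta_i,\bar\Lambda)$. The completed experiment is thus equivalent to a regression with the given Gram matrix $\bar\Lambda$. We mark its quantities with a bar and define

$$
N(d)=\frac1{24}\sum_jd_j\mathrm{He}_4(\bar m_j;\bar H_{jj}),\qquad\text{so that}\qquad E_0N(d)^2=\frac{S(d,\bar H)}{24}.
$$

**Proposition C.2.** *If $\bar S\to0$, then $E_0|f_G-1-N(\kappa^G)|=o(\bar S^{1/2})$, and likewise for $F$.*

*Proof.* Write $\bar\chi=\bar\chi(\kappa^G)$ and $N=N(\kappa^G)$. The $L^1$ Poincaré inequality and (A.1) give

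$$
\begin{aligned}
E_0|\bar f_G-1-N|&\le CE_0\|\bar f_G\bar u_G-\bar\chi\|_{\bar H}\\
&\le CE_G\|\bar u_G-\bar\chi\|+C\big(E_0|\bar f_G-1|\big)^{1/2}\big(E_G\|\bar\chi\|_{\bar H}^2+E_0\|\bar\chi\|_{\bar H}^2\big)^{1/2}.
\end{aligned}
$$

By (A.4), the first term is $o(\bar S^{1/2})$ and the last factor is $O(\bar S^{1/2})$. Theorem 3.1 and Pinsker's inequality give $E_0|\bar f_G-1|\to0$. The whole expression is therefore $o(\bar S^{1/2})$.

Next, $f_G=E_0[\bar f_G\mid Y]$. Under the Gaussian shape, $\bar m$ given $Y$ is $N(m,\bar H-H)$. The conditional Poincaré inequality and Proposition C.1 give

$$
E_0(N-E_0[N\mid Y])^2\le CE_0\|\bar\chi\|_\Xi^2=o(\bar S).
$$

The triangle inequality completes the proof. ∎

**Proposition C.3.** $k=S(d_i,\bar H)/48+o(\bar S)$.

*Proof.* Completing the data cannot decrease the divergence, so Theorem 3.2 gives the upper bound. For the lower bound we distinguish two cases.

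*Case $\bar S\le\sqrt\delta$.* Write

$$
k=E_0[f_G\log(f_G/f_F)-f_G+f_F].
$$

The integrand is nonnegative. It equals $(\frac12+o(1))(f_G-f_F)^2$ when $f_G$ and $f_F$ tend to one. By Proposition C.2 they do so in probability, and $f_G-f_F=N(d_i)+o_P(\bar S^{1/2})$. Since $N(d_i)^2/\bar S$ is bounded in $L^2$, we get $k\ge\frac12E_0N(d_i)^2-o(\bar S)$.

*Case $\bar S>\sqrt\delta$.* Draw $Y$ under $G$, draw $\beta^*$ from the $F$-posterior, and put $\varepsilon_t^*=Y_t-\xi_t'\beta^*$. The law of $(\beta^*,\varepsilon^*)$ has relative entropy $k$ with respect to $F\otimes N(0,I)$.

Let $\mu$ be the law of $X^0\beta_i+\varepsilon_{\cdot i}$, and let $\mu^*$ be the law of $X^0\beta^*+\varepsilon^*$. Let $\nu$ be the $F$-marginal for the design $X^0$. Then $\mathrm{KL}(\mu^*\|\nu)\le k$.

The two vectors differ by $e_t'(\beta^*-\beta_i)$ in coordinate $t$. The entropy inequality gives $E(x'\beta^*)^2\le C(1+k)\|x\|^2$ for every fixed $x$. By (C.3), $W_2^2(\mu,\mu^*)\le C\delta(1+k)$.

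The shifted chain rule (Altschuler and Chewi, 2024, Theorem 2.3) implies

$$
\mathrm{KL}\big(\mu*N(0,\theta I)\,\|\,\nu*N(0,\theta I)\big)\le\mathrm{KL}(\mu^*\|\nu)+\frac{W_2^2(\mu,\mu^*)}{2\theta}.
$$

The left side is the divergence for the Gram matrix $\underline\Lambda$. By Theorem 3.2 and Proposition C.1, it equals $S(d_i,\bar H)/48+o(\bar S)$. The right side is at most $k+o(\bar S)$, because $k\le C\bar S$ and $\delta/\theta=o(\sqrt\delta)$. ∎

### C.3 Completion of the proof

**Part a).** Given coefficients that satisfy A4, the array $(\xi_{tj})$ is centered Gaussian with covariance at most $CvI$. Hence $\|E[\Lambda_i\mid B]\|\le CTv$. Each entry of $\Lambda_i$ is a Gaussian quadratic form with variance at most $CTv^2$ and fourth central moment at most $CT^2v^4$. As $H_i\preceq\Lambda_i$,

$$
E_GS(H_i)\le C\big(K(Tv)^4+K^2T^2v^4\big)\le Cw .
$$

By Proposition C.1 and (C.4), $S(H_i)=(1+o(1))\bar S\ge cw$ with overwhelming probability. Thus $E_GS(H_i)\asymp w$, and $\bar S$ has mean $O(w)$ on the good event. Average Proposition C.3 over $\mathcal S$, replace $\bar H$ by $H_i$ using Proposition C.1, and sum over $i$. ∎

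**Part b).** If $W\to0$, use a) and Pinsker's inequality.

Let $W\to\infty$. Discarding observations cannot increase total variation. Moreover, $W=O(1/M)$ at $T=1$, and one more observation multiplies $W$ by at most $16$. We may therefore shorten the sample so that $W\to\infty$ and $w\to0$. Then $\bar S\to0$ in probability, and $M\,S(d_i,\bar H)\ge cW\to\infty$.

By Proposition C.2, $\ell_i-1=N(d_i)+o_P(\bar S^{1/2})$ when equation $i$ has the Gaussian shape. We apply the Carbery–Wright inequality and transfer the result to $G$ using $E_0|f_G-1|\to0$. This gives

$$
\max_iP_G\big(|\ell_i-1|\le L/\sqrt M\big)\to0\quad\text{for every fixed }L.\tag{C.5}
$$

We combine the equations through their Hellinger processes. Factor $\ell_i=\prod_t\ell_{it}$ into ratios of one-step predictive densities, and put

$$
\alpha_{it}=-\log E_G[\ell_{it}^{-1/2}\mid\text{past}]\ge0,\qquad \alpha_i=\sum_t\alpha_{it}.
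$$

The process $\prod_{s\le t}\ell_{is}^{-1/2}e^{\alpha_{is}}$ is a martingale with mean one. Fix $x>0$ and stop it just before the running sum of the $\alpha_{it}$ exceeds $x/M$. The stopped martingale has variance at most $e^{2x/M}-1$. For large $M$, Chebyshev's inequality gives

$$
P_G(\alpha_i\le x/M)\le P_G\big(|\ell_i-1|\le3L/\sqrt M\big)+3x/L^2 .
$$

Since $L$ is arbitrary, (C.5) shows that the left side tends to zero uniformly in $i$.

If $\sum_i\alpha_i\le x/2$, then at least half of the $\alpha_i$ are at most $x/M$. By Markov's inequality, $\sum_i\alpha_i\to\infty$ in probability.

The equations are independent given the past, so $\prod_i\ell_i^{-1/2}e^{\alpha_i}$ has mean one. Hence $dP_G/dP_F\to\infty$ in $P_G$-probability. Together with $P_F(dP_G/dP_F>L)\le1/L$, this proves the claim. ∎

**Part c).** Put $\omega=1/(1-g^2)$. For $s\ge t\ge0$,

$$
\Sigma_{st}:=\operatorname{Cov}(y_s,y_t\mid B)=B^{s-t}\Big(\omega B^tB'^t+\sum_{h<t}B^hB'^h\Big).
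$$

For fixed $h$ and $l$, we have

$$
(B^hB'^l)_{jj}\to g^{2h}1\{h=l\}\ \text{in }L^2,\qquad E(B^hB'^l)_{jk}^4=O(M^{-2})\quad(j\ne k).
$$

To see this, expand the moments as sums over walks. By symmetry, each entry of $B$ must occur an even number of times. The leading terms are trees in which every edge is used twice. For a diagonal entry, each walk must then return along its outward path, which forces $h=l$. For the off-diagonal fourth moment there is no such tree, since all four walks would use the path from $j$ to $k$.

By A4, the series defining $\Sigma_{st}$ can be truncated uniformly. Hence, uniformly in $s$ and $t$, the entries of $\Sigma_{st}-\omega1\{s=t\}I$ tend to zero in probability, and their fourth powers sum to $o_P(M)$. Also $\|\Sigma_{st}\|\le C\rho^{|s-t|}$.

The $T\times T$ matrix $(\xi_s'\xi_t)$ thus has conditional mean $g^2\omega I+o_P(1)$ in operator norm. Gaussian concentration and a net argument bound its fluctuation by $O_P(\sqrt{T/M})$. Since $1+g^2\omega=\omega$, the matrix $H_i$ lies between $(1\pm o_P(1))\Lambda_i/\omega$. Consequently,

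$$
S(H_i)=(1+o_P(1))\,\omega^{-4}\sum_{j,k}(\Lambda_i)_{jk}^4 .
$$

On the event in A4, the sum divided by $w$ is bounded in $L^2$, so we may take expectations.

The fourth powers of the conditional means of the entries sum to $(1+o_P(1))M(g^2\omega T/M)^4$. An off-diagonal entry has conditional variance $(1+o_P(1))T(g^2\omega/M)^2$. Its third and fourth cumulants are $O(T/M^3)$ and $O(T/M^4)$. The fourth central moments therefore sum to $(3+o_P(1))M^2T^2(g^2\omega/M)^4$. The mixed terms are $O(T^3/M^3+T^2/M^{5/2})=o(w)$.

Hence $E_GS(H_i)=(1+o(1))\,g^8(T^4/M^3+3T^2/M^2)$, and summing over $i$ proves c). ∎
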